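\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\df}{\operatorname{df}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\bv}[1]{\langle #1\rangle}
\newcommand{\sm}{\setminus}
\newcommand{\SP}{\#\mathsf{P}}

\begin{document}

\title[A counting formula for right-angled Coxeter groups]{A counting formula for the Kazhdan--Lusztig polynomials of right-angled Coxeter groups}
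\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kazhdan--Lusztig polynomials have nonnegative coefficients, but the general proof uses Hodge theory and does not say what the coefficients count. Deodhar's masks give an answer for the Deodhar elements. We give an answer for every element of every right-angled Coxeter group: each Kazhdan--Lusztig polynomial is the generating function of an explicit set of labeled trees. The same trees count the structure constants of the Kazhdan--Lusztig basis, and show that this basis has a positive atomic decomposition. The trees can be recognized in polynomial time, and we deduce that the Kazhdan--Lusztig coefficients of right-angled groups form a $\SP$-complete function. The proofs are elementary. This extends Dyer's solution of the problem for universal Coxeter groups to arbitrary commutation relations.
\end{abstract}

\maketitle

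\section{Introduction}

Kazhdan and Lusztig \cite{KL1} attached a polynomial $P_{y,w}(q)$ to each pair of elements of a Coxeter group and conjectured that its coefficients are nonnegative. They proved this for Weyl groups using intersection cohomology \cite{KL2}, and Elias and Williamson \cite{EW1} proved it in general using the Hodge theory of Soergel bimodules. Both proofs realize a coefficient as the dimension of a vector space, while the general combinatorial formulas, such as that of Billera and Brenti \cite{BiBr}, involve cancellation. It is a long-standing problem to find a set that the coefficient counts; see \cite[Problem~16]{St2} and \cite{LW}.

Deodhar \cite{De} proposed to count subexpressions, or \emph{masks}, of a reduced word for $w$ according to their number of defects. When all masks are to be counted, $w$ is called a \emph{Deodhar element}. These elements were classified by Billey and Warrington \cite{BW} in the symmetric groups and by Billey and Jones \cite{BJ} in all finite Weyl groups. For any other element some masks must be discarded, and Deodhar's procedure finds out how many by subtracting polynomials that it has already computed. Positive rules are known for several further families of elements \cite{LS,Jo,AS}. Few Coxeter groups are understood in their entirety. There are the dihedral groups, some affine groups of rank three \cite{LP,BBP}, and the universal Coxeter groups, in which there are no relations between distinct generators. The last case is due to Dyer \cite{Dy} and was categorified in \cite{EL}.

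In this paper we solve the counting problem for all \emph{right-angled} Coxeter groups, those with $m(s,t)\in\{2,\infty\}$ for all generators $s\ne t$. There is one such group for each graph. They include the universal groups, the reflection groups of right-angled hyperbolic polyhedra, and the Weyl groups of all Kac--Moody algebras with $a_{ij}a_{ji}\notin\{1,2,3\}$. Their cells were studied by Belolipetsky \cite{Be} and their Soergel bimodules by Libedinsky \cite{Li}. Their Kazhdan--Lusztig polynomials are far from tame: we will see that the independence polynomial of every graph is one of them.

Let $X$ be a reduced word for $w$. Theorem~\ref{t:main} states that
\[
P_{y,w}(q)=\sum_{Y}\ \sum_{\tau\in\Tr(\X/Y)}q^{\df(\tau)},
\]
where $Y$ runs over the subwords of $X$ that contain a reduced word for $y$, and $\Tr(\X/Y)$ is a set of labeled trees built from the letters outside $Y$. The conditions on the labels are the triangle inequalities of the Clebsch--Gordan rule, together with some linear equations and inequalities. The formula has three consequences.

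First, every Kazhdan--Lusztig basis element $C'_w$ is a nonnegative combination of the sums $N_z=\sum_{y\le z}T_y$. Such an expansion is called an \emph{atomic decomposition}, following Lascoux \cite{La}; see \cite{LPP}. It is stronger than the monotonicity of Kazhdan--Lusztig polynomials, and it fails in general Coxeter groups \cite{MPR}.

Second, Theorem~\ref{t:structure} gives a positive rule for the expansion of $C'_xC'_y$ in the Kazhdan--Lusztig basis. It writes each structure constant as a sum of quantum integers, so it also accounts for the unimodality that Elias and Williamson \cite{EW2} obtained from the relative hard Lefschetz theorem.

Third, the trees have polynomial size and can be recognized in polynomial time. So the formula is a combinatorial interpretation in the precise sense advocated by Pak \cite{Pa}, namely membership in $\SP$. Theorem~\ref{t:complexity} shows that the coefficients are in fact $\SP$-complete. Our results do not cover the symmetric groups, for which the problem remains open.

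The idea of the proof is to enlarge the problem. We allow certain letters of a word to carry weights, and we attach \emph{loads} to sets of generators. In this larger class there are three identities with no minus signs. The first turns the letters of $Y$ into loads. The second removes a load, at the cost of deleting the letters on which it rests. The third describes the deletion of one letter by changing its weight. Each pass through the three identities makes the problem smaller.

In Section~\ref{s:background} we fix notation. In Section~\ref{s:arcs} we regroup Deodhar's masks into arc diagrams and introduce weights and loads. The trees and the main theorem appear in Section~\ref{s:trees}. The three identities are proved in Sections~\ref{s:quotient} through~\ref{s:proof}, which completes the proof. Section~\ref{s:structure} treats structure constants and Section~\ref{s:complexity} treats complexity. Section~\ref{s:open} contains some open problems.

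\section{Background and notation}\label{s:background}

We refer to \cite{BB} for standard facts. Let $(W,S)$ be a Coxeter system with length function $l$ and Bruhat order $\le$. The Hecke algebra $\mathcal H$ has a basis $\{T_w\}$ over $\Z[q^{\pm1/2}]$, with $T_wT_s=T_{ws}$ when $ws>w$ and $T_s^2=(q-1)T_s+q$. Its bar involution sends $q^{1/2}$ to $q^{-1/2}$ and $T_s$ to $T_s^{-1}$. There is a unique bar-invariant element
\begin{equation}\label{e:kl}
C'_w=q^{-l(w)/2}\sum_{y\le w}P_{y,w}(q)\,T_y
\end{equation}
with $P_{w,w}=1$ and $\deg P_{y,w}<(l(w)-l(y))/2$ for $y<w$. In particular $C'_s=q^{-1/2}(T_s+1)$. We put
\[
N_z=\sum_{y\le z}T_y,\qquad v=q^{-1/2},\qquad [n]=1+q+\dots+q^{n-1},\qquad
\chi_n=v^{n-1}[n]=\frac{v^n-v^{-n}}{v-v^{-1}}.
\]
A triple $(a,b,d)$ of positive integers is \emph{admissible} if its sum is odd and each entry is smaller than the sum of the other two. The Clebsch--Gordan rule says that
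\begin{equation}\label{e:cg}
\chi_a\chi_b=\sum_{d\,:\,(a,b,d)\text{ admissible}}\chi_d .
\end{equation}

A polynomial $f\in\Z[q]$ is \emph{$n$-palindromic} if $q^nf(q^{-1})=f(q)$, and \emph{$n$-small} if $\deg f<n/2$. Every polynomial of degree at most $n$ is uniquely the sum of one of each kind.

Suppose we have a set of \emph{colors}, in which certain pairs of distinct colors are \emph{joined}. A \emph{word} is a finite linearly ordered set $X$ of \emph{letters}, each having a color. Two letters are joined if their colors are. Every subset $Y\subseteq X$ is again a word.

\begin{definition}
Two letters of $Y$ lie in the same \emph{block} of $Y$ if they have the same color and no letter of $Y$ between them is joined to them. We write $Y^*$ for the set of last letters of the blocks. A word is \emph{reduced} if all its blocks are singletons. We write $Y\preceq Z$ if $Y$ is a union of blocks of $Z$.
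\end{definition}

The following is immediate from the definition.
\begin{equation}\label{e:side}
\parbox{0.8\textwidth}{If $k\in Y$, and $B$ is a block of $Y$ not containing $k$ whose color is equal or joined to that of $k$, then $B$ lies entirely on one side of $k$.}
\end{equation}
Hence $Y^*$ is reduced. If $Y\preceq Z$, then each block of $Y$ is a union of blocks of $Z$, so $\preceq$ is a partial order. By \eqref{e:side}, the map $Y\mapsto Y\cap Z^*$ is a bijection from $\{Y:Y\preceq Z\}$ to the subsets of $Z^*$ that respects blocks and the order $\preceq$, and $(Y\cap Z^*)^*=Y^*$. We use this identification throughout.

From now until Section~\ref{s:open}, the group $W$ is right-angled. A \emph{word in $S$} is one whose colors are the generators, with $s$ and $t$ joined when $m(s,t)=\infty$. By Tits' theorem \cite[Theorem~3.3.1]{BB}, such a word is a reduced expression exactly when it is reduced in our sense, and any two reduced expressions for an element differ by commutations. For any word $Y$ in $S$, let $w(Y)\in W$ be the element with reduced expression $Y^*$.

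\begin{lemma}\label{l:subword}
We have $y\le w(Y)$ if and only if some subword of $Y$ is a reduced expression for $y$.
\end{lemma}
\begin{proof}
A reduced subword of $Y$ has at most one letter in each block of $Y$. Replace each of its letters by the last letter of the block. By \eqref{e:side} this preserves the relative order of letters with equal or joined colors, so it gives a reduced expression inside $Y^*$ for the same element. Now apply the subword property of Bruhat order.
\end{proof}

\section{Arc diagrams and configurations}\label{s:arcs}

An \emph{arc} on a word $X$ is a pair $(i,j)$ of letters of the same color with $i<j$. It \emph{covers} the letters between $i$ and $j$ that are joined to them.

\begin{definition}
An \emph{arc diagram} on $X$ is a set of arcs satisfying the following conditions.
\begin{enumerate}
\item[(A1)] If one of the arcs covers an end of another, then it covers both ends.
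\item[(A2)] If $(i,j)$ is one of the arcs and $k$ is a letter of the same color with $i<k<j$, then $k$ is covered by an arc $(i',j')$ of the diagram with $i<i'<j'<j$.
\end{enumerate}
\end{definition}

Thus (A1) says that arcs of joined colors do not cross. Distinct arcs of a diagram have distinct left ends. Indeed, given $(i,k)$ and $(i,j)$ with $k<j$, the arc supplied by (A2) covers $k$ but not $i$, against (A1). By symmetry they also have distinct right ends.

The next statement is Deodhar's mask formula \cite{De} with the masks grouped by their sets of defects. The defects are the right ends of the arcs.

\begin{proposition}\label{p:masks}
Let $X$ be a word in $S$ with colors $s_1,\dots,s_n$. Then
\[
(T_{s_1}+1)\cdots(T_{s_n}+1)=\sum_{A}q^{|A|}N_{w(U(A))},
\]
where $A$ runs over the arc diagrams on $X$ and $U(A)$ is the set of uncovered letters.
\end{proposition}
\begin{proof}
We use induction on $n$. Append to $X$ a letter $j$ of color $s$. Removing the arc that ends at $j$, if there is one, takes a diagram on $Xj$ to a diagram on $X$. Conversely, let $A$ be a diagram on $X$ and let $U=U(A)$. Adding an arc $(i,j)$ respects (A1) exactly when $i\in U$, and it then respects (A2) exactly when $i$ is the last letter of color $s$ in $U$. Let $U'$ be obtained from $U$ by deleting the letters after this $i$ that are joined to it. It suffices to prove that
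\begin{equation}\label{e:onestep}
N_{w(U)}(T_s+1)=N_{w(Uj)}+qN_{w(U'j)},
\end{equation}
where the last term is omitted if $U$ has no letter of color $s$.

Let $y<ys$. On the left, $T_y$ and $T_{ys}$ each receive a contribution $1$ if $y\le w(U)$, and a contribution $q$ if $ys\le w(U)$. By Lemma~\ref{l:subword}, the conditions $y\le w(U)$, $ys\le w(Uj)$ and $y\le w(Uj)$ are equivalent. This accounts for the first term. In a reduced expression for $ys$, no letter after the last $s$ is joined to $s$. So $ys\le w(U)$ is equivalent to $ys\le w(U')=w(U'j)$, and hence to $y\le w(U'j)$. This accounts for the second term.
\end{proof}

\begin{example}
If $s$ and $t$ are joined, the word $ststs$ has six arc diagrams. They are the empty one, the single arcs $(1,3)$, $(2,4)$, $(3,5)$, and the pairs $\{(1,3),(3,5)\}$ and $\{(1,5),(2,4)\}$. The sum in the proposition is $N_{ststs}+3qN_{sts}+2q^2N_s$.
\end{example}

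We now introduce the larger class in which the induction will take place.

\begin{definition}
A \emph{configuration} $\X$ consists of
\begin{enumerate}
\item a reduced word $X$;
\item a positive integer \emph{weight} $a(i)$ for each letter, with $a(i)=1$ unless $i$ is the first letter of its color;
\item a finite sequence of \emph{loads} $(T,c)$, where $T\subseteq X$ is a nonempty union of color classes and $c$ is a positive integer.
\end{enumerate}
Its \emph{size} is the number of letters plus the number of loads. Its \emph{length} $L(\X)$ is the sum of all the $a(i)$ and all the $c$. It is \emph{plain} if all weights are $1$ and there are no loads.

For $Y\subseteq X$, the \emph{minor} $\X|Y$ has word $Y^*$, the inherited weights, and a load $(T\cap Y^*,c)$ for each load $(T,c)$ with $T\cap Y\neq\emptyset$. We write $L(Y)=L(\X|Y)$.
\end{definition}

If $Y\preceq Z$, then $\X|Y$ is the minor of $\X|Z$ at $Y\cap Z^*$. We also have
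\begin{equation}\label{e:length}
L(X)-L(Y)=\sum_{i\in X\sm Y^*}a(i)+\sum_{(T,c)\,:\,T\cap Y=\emptyset}c .
\end{equation}
Applying this to minors shows that $L$ is strictly increasing with respect to $\preceq$.

A \emph{diagram} of $\X$ is an arc diagram on $X$ together with a choice of some loads, called \emph{active}. Its \emph{outcome} is the set of letters that are uncovered and lie in no active load. Its \emph{value} is the product of $q[a(i)]$ over its arcs $(i,j)$ and $q[c]$ over its active loads $(T,c)$. Loads remove whole color classes, so (A1) gives:
\begin{equation}\label{e:ends}
\parbox{0.8\textwidth}{If one end of an arc lies in the outcome, then both ends lie in the same block of the outcome.}
\end{equation}

Let $V$ be the free $\Z[q]$-module with basis $\bv Y$, $Y\subseteq X$. For $Z\subseteq X$ put
\[
\beta_Z=\sum_{\text{diagrams of }\X|Z}(\text{value})\cdot\bv{\text{outcome}}=\sum_{Y\preceq Z}B(Z,Y)\bv Y,
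\]
where each outcome is identified with a set $Y\preceq Z$. Every arc and every active load removes a letter, so $B(Z,Z)=1$. The left ends of the arcs of a diagram with outcome $Y$ are distinct and lie outside $Y^*$, so \eqref{e:length} gives $\deg B(Z,Y)\le L(Z)-L(Y)$.

Call an element of $V$ \emph{$n$-self-dual} if it equals $\sum c_Y\beta_Y$ with each $c_Y$ being $(n-L(Y))$-palindromic. Call it \emph{$n$-small} if its coefficient of each $\bv Y$ is $(n-L(Y))$-small.

\begin{lemma}\label{l:canonical}
For each $Z$ there is a unique $L(Z)$-self-dual element $\pi_Z$ such that $\pi_Z-\bv Z$ is $L(Z)$-small. An element $\sum f_Z\pi_Z$ is $n$-self-dual (respectively, $n$-small) if and only if each $f_Z$ is $(n-L(Z))$-palindromic (respectively, $(n-L(Z))$-small).
\end{lemma}
\begin{proof}
This is the usual triangular argument of \cite{KL1,St1}. Put $\pi_Z=\sum_{Y\preceq Z}c_Y\beta_Y$, where $c_Z=1$ and, for $Y\prec Z$, $c_Y$ is the unique $(L(Z)-L(Y))$-palindromic polynomial for which
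\begin{equation}\label{e:triangular}
c_Y+\sum_{Y\prec Y'\preceq Z}c_{Y'}B(Y',Y)
\end{equation}
is $(L(Z)-L(Y))$-small. The polynomial \eqref{e:triangular} is the coefficient of $\bv Y$ in $\pi_Z$. An element that is both $n$-self-dual and $n$-small is zero, as one sees at a maximal $Y$ with $c_Y\ne0$. This gives uniqueness. The last statement follows by inverting the two unitriangular changes of basis.
\end{proof}

We write $\pi_X=\sum_Yp(\X,Y)\bv Y$. By construction, $\pi_Z$ is the corresponding element for the configuration $\X|Z$.

\begin{proposition}\label{p:hecke}
Let $\X$ be the plain configuration on a reduced word in $S$, and let $\Phi\colon V\to\mathcal H$ be the linear map with $\Phi\bv Y=N_{w(Y)}$. Then $v^{L(Z)}\Phi(\pi_Z)=C'_{w(Z)}$ for all $Z\subseteq X$.
\end{proposition}
\begin{proof}
Here $L(Y)=l(w(Y))$. By Proposition~\ref{p:masks}, $v^{L(Y)}\Phi(\beta_Y)$ is a product of elements $C'_s$. Hence $v^{L(Z)}\Phi(\pi_Z)$ is bar-invariant. It satisfies the degree conditions in \eqref{e:kl} because $\pi_Z-\bv Z$ is $L(Z)$-small.
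\end{proof}

\section{Trees and the counting formula}\label{s:trees}

A minor keeps the letters of $Y$. The following construction keeps the others.

\begin{definition}
Let $\X$ be a configuration and $Y\subseteq X$. The \emph{quotient} $\X/Y$ has letters $X\sm Y$, with the inherited order and weights.

Two of these letters have the same new color if they have the same old color $s$, and no letter of $Y$ between them has color equal or joined to $s$. New colors are joined when the old colors are.

The loads are, first, the loads $(T,c)$ of $\X$ with $T\cap Y=\emptyset$. These are followed by a \emph{new load} $(T_{ij},a(i))$ for each pair $i<j$ of consecutive letters in a block of $Y$, in increasing order of $i$. Here $T_{ij}$ is the set of letters of $X$ covered by the arc $(i,j)$.
\end{definition}

This is a configuration. Two letters with the same new color are separated in $X$ by a joined letter, which cannot lie in $Y$, so the word is reduced. The set $T_{ij}$ is nonempty because $X$ is reduced, it misses $Y$ because $i$ and $j$ share a block, and it is a union of new color classes because $i,j\in Y$. The new loads correspond to the letters of $Y\sm Y^*$, so
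\begin{equation}\label{e:quotient}
L(\X/Y)=L(\X)-L(\X|Y),\qquad \size(\X/Y)=\size(\X)-\size(\X|Y).
\end{equation}

\begin{definition}\label{d:trees}
We define a set $\Tr(\X)$ of \emph{trees}, each with a \emph{defect} $\df$, by induction on the size of $\X$. The definition uses two auxiliary notions.

\emph{Steps.} Let $e$ be the first letter of its color, and let $\X^b$ be $\X$ with the weight of $e$ changed to $b$. A \emph{step from $\X$ at $e$} is a quadruple $(Y,b,d,\tau)$ in which $Y\subseteq X$, the triple $(a(e),b,d)$ is admissible, $\tau\in\Tr(\X^b/Y)$, and
\[
2\df(\tau)+1=L(\X^b)-L(Y\sm e).
\]
It has \emph{degree} $d$ and \emph{ends at} $Y\sm e$.

\emph{Chains.} Let $T$ be a union of color classes. A \emph{$T$-chain from $\X$} starts at $Z_0=X$. As long as $Z_{i-1}$ meets $T$, it takes a step from $\X|Z_{i-1}$ at the first letter of $T\cap Z_{i-1}^*$, ending at a set $Z_i\prec Z_{i-1}$. It \emph{ends at} the first $Z_k$ that misses $T$, and its \emph{degree} is the sum of the degrees of its steps.

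\emph{Trees.} If $\X$ has no loads, then $\Tr(\X)$ has one element, of defect $0$, when $X=\emptyset$, and is empty otherwise. If $\X$ has last load $(T,c)$, let $\X^-$ be obtained by removing that load. Then a tree of $\X$ is either
\begin{enumerate}
\item[(a)] a tree of $\X^-$, with the same defect; or
\item[(b)] a triple $(\gamma,j,\tau)$, where $\gamma$ is a $T$-chain from $\X^-$ of some degree $d$ ending at some $Z$, the integer $j$ satisfies $1\le j\le\min(c,d-1)$, and $\tau\in\Tr(\X^-|Z)$. Its defect is
\[
\tfrac12\bigl(L(\X^-)-L(Z)-d\bigr)+j+\df(\tau).
\]
\end{enumerate}
\end{definition}

By \eqref{e:quotient}, every tree mentioned in (a) or (b) belongs to a configuration of smaller size. We view these trees as the children of a root, which is labeled by the remaining choices. We can now state the main theorem.

\begin{theorem}\label{t:main}
Let $W$ be a right-angled Coxeter group, and let $\X$ be the plain configuration on a reduced word $X$ for $w\in W$. Then
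\[
C'_w=q^{-l(w)/2}\sum_{Y\subseteq X}\ \sum_{\tau\in\Tr(\X/Y)}q^{\df(\tau)}N_{w(Y)} .
\]
Equivalently, for every $y\in W$,
\[
P_{y,w}(q)=\sum_{\substack{Y\subseteq X\\ y\le w(Y)}}\ \sum_{\tau\in\Tr(\X/Y)}q^{\df(\tau)} .
\]
\end{theorem}
\begin{proof}
Proposition~\ref{p:hecke} gives the first formula with $p(\X,Y)$ in place of the inner sum. Proposition~\ref{p:quotient} below shows that $p(\X,Y)=p(\X/Y,\emptyset)$, and Theorem~\ref{t:trees} below identifies this with the inner sum.
\end{proof}

\begin{example}
Let $s_1,\dots,s_n$ commute with each other and be joined to $t$, and let $w=s_1\cdots s_n\,t\,s_1\cdots s_n$. Only $t$ can be covered by an arc, so only $Y=X$ and $Y=X\sm t$ contribute. The first contributes $1$. The second has quotient $\E(1,n)$, where $\E(b,m)$ denotes one letter of weight $b$ carrying $m$ loads with $c=1$.

For $m\ge1$, a tree of $\E(b,m)$ with $2\df+1=b+m$ must be of type (b) with $d=2$. Its one step therefore changes the weight by $\pm1$. By induction, these trees correspond to walks of length $m$ from $1$ to $b$ on the positive integers. It follows that a tree of $\E(1,n)$ is a walk of some length $m<n$ from $1$ to some $b\ge2$, and that its defect is $(m+3-b)/2$.

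For $n=4$, the walks $12$, $123$ and $1234$ have defect $1$, and the walks $1212$ and $1232$ have defect $2$. So $P_{\mathrm{id},w}=1+3q+2q^2$, whereas counting all masks gives $(1+q)^4$.
\end{example}

\section{Reduction to quotients}\label{s:quotient}

\begin{proposition}\label{p:quotient}
For every configuration $\X$ and every $Y\subseteq X$, we have $p(\X,Y)=p(\X/Y,\emptyset)$.
\end{proposition}
\begin{proof}
Let $\X'=\X/Y$, and write $B'$ and $L'$ for its functions $B$ and $L$. Call $U\subseteq X\sm Y$ \emph{good} if $Y\preceq U\cup Y$, that is, if no block of $U\cup Y$ meets both $U$ and $Y$. Both $\emptyset$ and $X\sm Y$ are good.

\smallskip
\noindent\textbf{Claim 1.} \emph{If $U$ is not good and $U_1$ is good, then $B'(U,U_1)=0$.}

Choose $k\in U$ and $j\in Y$ in the same block of $U\cup Y$. The block of $U$ that contains $k$, computed in $\X'$, lies inside this block. So we may assume that $k$ is a letter of $\X'|U$. It is enough to show that $k$ lies in every outcome of $\X'|U$, since $k$ and $j$ then still share a block.

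An old load containing $k$ would contain $j$, so it is not a load of $\X'$. Suppose $k$ is covered by an arc $(i,i')$ of $\X'|U$, or lies in a new load $T_{ii'}$. In both cases $i<k<i'$, the letters $i,i'\in U\cup Y$ are joined to $k$, and no letter of $Y$ between them is joined to them. So $j$ is not between $i$ and $i'$, and one of $i,i'$ lies between $k$ and $j$. This contradicts the choice of $k$ and $j$.

\smallskip
\noindent\textbf{Claim 2.} \emph{If $U$ is good, then $B(X,U\cup Y)=B'(X\sm Y,U)$.}

Take a diagram of $\X$ with outcome $U\cup Y$. Its active loads miss $Y$. Let $(i,j)$ be one of its arcs. Every letter between $i$ and $j$ of equal or joined color is covered, and so is not in $Y$. If one end of the arc lies in $Y$, then both do, by \eqref{e:ends} and goodness, and they are consecutive in a block of $Y$. In this case replace the arc by the active load $(T_{ij},a(i))$, which removes the same letters and has the same value. Otherwise $i$ and $j$ have the same new color, and we keep the arc. The kept arcs satisfy (A1). They also satisfy (A2), because the arc $(i',j')$ in that condition has covered ends and is therefore kept. We obtain a diagram of $\X'$ with outcome $U$.

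Conversely, take a diagram of $\X'$ with outcome $U$, and replace each active new load by its arc. No arc covers a letter of $Y$. Two crossing arcs of joined colors each cover an end of the other, so (A1) holds in $X$. Condition (A2) is inherited by the arcs with ends outside $Y$. It remains to check (A2) for the arc $(i,j)$ of an active new load and a letter $k$ of the same color between $i$ and $j$. We have $k\notin Y$. We also have $k\notin U$, since otherwise $k$ would share a block of $U\cup Y$ with $i$. So $k$ is removed by the diagram. A load of $\X'$ containing $k$ would also contain $i$. This is clear for an old load, and for a new load $T_{i'j'}$ it holds because the letters $i',j'\in Y$ cannot lie between $i$ and $j$. Hence $k$ is covered by an arc of $\X'$. That arc covers neither $i$ nor $j$, so it lies between them, as required. The two constructions are inverse to each other.

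\smallskip
\noindent\textbf{Claim 3.} \emph{If $U$ is good and $Z=U\cup Y$, then $(\X|Z)/(Y\cap Z^*)=\X'|U$.}

If two letters of $U$ share a block of $Z$, then by goodness no letter of $Y$ of their color lies between them, so they have the same new color. Hence the blocks of $U$ in $\X'$ are the blocks of $Z$ outside $Y$, and the two sides have the same letters and weights. By \eqref{e:side}, replacing $Y$ by $Y\cap Z^*$ does not change the new colors of these letters. The old loads on both sides are those that meet $U$ and miss $Y$. Finally, let $i<j$ be consecutive in a block of $Y$. Then $T_{ij}$ meets $U$ exactly when $i\in Z^*$. In that case let $j^*$ be the last letter of the block of $Z$ containing $j$. The letters $i$ and $j^*$ are consecutive in a block of $Y\cap Z^*$, and the arcs $(i,j)$ and $(i,j^*)$ cover the same letters of $Z$. Every consecutive pair in a block of $Y\cap Z^*$ arises in this way, so the new loads agree.

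\smallskip
Now apply Claim 2 and \eqref{e:quotient} to the configuration $\X|(U\cup Y)$. By Claim 3, for all good $U$ and $U_1$ we get
\[
B(U\cup Y,\,U_1\cup Y)=B'(U,U_1),\qquad L(U\cup Y)-L(Y)=L'(U).
\]
Both sides of the first equation vanish unless $U_1$ is a union of blocks of $U$. The recursion \eqref{e:triangular} for $p(\X,Y)$ involves only the sets $U\cup Y$ with $U$ good. By Claim 1, the recursion for $p(\X',\emptyset)$ involves only good sets. The two recursions are therefore the same.
\end{proof}

\section{Deleting a first letter}\label{s:deletion}

Fix a configuration $\X$ and a letter $e$ that is the first of its color. Call $Y\subseteq X$ \emph{intact} if $\{e\}$ is a block of $Y$. If $Y$ is intact, then $Y\sm e\prec Y$, and every $Z\succeq Y$ is intact. If $Y$ is not intact, then $\X|Y=\X|(Y\sm e)$.

Let $T$ be either $\{e\}$ or a nonempty union of color classes, and define a linear map by $\delta_T\bv Y=\bv{Y\sm T}$. In both cases $L(Y\sm T)\le L(Y)$, with strict inequality for $Y=X$. So $\delta_T\pi_X$ is $L(X)$-small. By Lemma~\ref{l:canonical} we can write
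\begin{equation}\label{e:restriction}
\delta_T\pi_X=\sum_{Z\subseteq X\sm T}R_T(Z)\,\pi_Z,\qquad
r_T(\X,Z):=v^{L(X)-L(Z)}R_T(Z)\in v\Z[v].
\end{equation}
In this section we compute $r_e$, starting from the following fact about diagrams.

\begin{lemma}\label{l:noarc}
Let $\alpha$ be the part of $\beta_X$ that comes from the diagrams with no arc at $e$. Then $\delta_e\alpha=\kappa\,\beta_{X\sm e}$, where $\kappa$ is $(L(X)-a(e)-L(X\sm e))$-palindromic.
\end{lemma}
\begin{proof}
Put $Z=X\sm e$. The letter $e$ never lies between two letters of its own color. So the arc diagrams on $X$ with no arc at $e$ are exactly the arc diagrams on the word $Z$, which need not be reduced.

An arc between consecutive letters of a block of $Z$ covers nothing in $Z$ and crosses no arc of a joined color, so it can be added or removed freely. By (A2), any other arc of a diagram runs from the last letter of one block to the first letter of a later block. By \eqref{e:side}, such arcs form a diagram exactly when the corresponding arcs on $Z^*$ do, and they cover the same blocks. A load with $T=\{e\}$ can also be activated freely. So the identity holds with
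\[
\kappa=\prod_{i\in Z\sm Z^*}[a(i)+1]\prod_{(T,c)\,:\,T=\{e\}}[c+1],
\]
which is palindromic of the stated degree by \eqref{e:length}.
\end{proof}

\begin{proposition}\label{p:deletion}
Let $Z\subseteq X\sm e$. For $b\ge1$, let $m_b$ be the coefficient of $q^{(L(\X^b)-L(Z)-1)/2}$ in $p(\X^b,Z)+p(\X^b,Z\cup e)$. Then $m_b=0$ for $b>L(\X)$, and
\[
r_e(\X,Z)=\sum_{b,d\,:\,(a(e),b,d)\text{ admissible}}m_b\,v^d .
\]
\end{proposition}
\begin{proof}
All the configurations $\X^b$ have the same module $V$. We mark their data by a superscript $b$. The first goal is to show that
\begin{equation}\label{e:key}
\delta_e\pi_X^b-[b]\,\delta_e\pi_X^1\quad\text{is $L^b(X)$-self-dual.}
\end{equation}

If $Y$ is not intact, then $L(Y)=L(Y\sm e)$ and $\delta_e\beta_Y=\beta_{Y\sm e}$, and neither depends on $b$. If $Y$ is intact, then $L^b(Y)=L^1(Y)+b-1$. A diagram has at most one arc at $e$, so in this case
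\[
\beta^b_Y=\alpha_Y+[b]\,\eta_Y,
\]
where $\alpha_Y$ comes from the diagrams with no arc at $e$, and $\alpha_Y,\eta_Y$ do not depend on $b$. Lemma~\ref{l:noarc}, applied to $\X^1|Y$, gives
\begin{equation}\label{e:difference}
\delta_e\beta_Y^b-[b]\,\delta_e\beta^1_Y=(1-[b])\,\delta_e\alpha_Y=-(q+\dots+q^{b-1})\,\kappa_Y\,\beta_{Y\sm e}.
\end{equation}
Here $q+\dots+q^{b-1}$ is $b$-palindromic and $\kappa_Y$ is $(L^1(Y)-1-L(Y\sm e))$-palindromic. So \eqref{e:difference} is $L^b(Y)$-self-dual.

Write $\pi^b_X=\sum c^b_Y\beta^b_Y$. By \eqref{e:ends}, no intact set occurs in any $\eta_Y$. Hence the recursion \eqref{e:triangular}, restricted to the intact sets, does not depend on $b$, and $c_Y^b=c^1_Y$ for intact $Y$. The element in \eqref{e:key} is therefore
\[
\sum_{Y\text{ intact}}c^1_Y\bigl(\delta_e\beta^b_Y-[b]\,\delta_e\beta^1_Y\bigr)
+\sum_{Y\text{ not intact}}\bigl(c^b_Y-[b]\,c^1_Y\bigr)\beta_{Y\sm e}.
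\]
Since $[b]$ is $(b-1)$-palindromic, every term is $L^b(X)$-self-dual. This proves \eqref{e:key}.

Write $r_e(\X^b,Z)=\sum_{d\ge1}r^b_d\,v^d$. By \eqref{e:key} and Lemma~\ref{l:canonical}, the Laurent polynomial $r_e(\X^b,Z)-\chi_b\,r_e(\X^1,Z)$ is invariant under $v\mapsto v^{-1}$. Subtracting its image under this substitution and dividing by $v-v^{-1}$, we find
\[
\sum_d r^b_d\,\chi_d=\chi_b\sum_k r^1_k\,\chi_k .
\]
By \eqref{e:cg}, $r_d^b$ is the sum of $r^1_k$ over all $k$ with $(b,k,d)$ admissible. The case $d=1$ gives $r^b_1=r^1_b$. The case $b=a(e)$ then gives the desired formula, with $r_1^b$ in place of $m_b$.

To see that $r_1^b=m_b$, compare the coefficients of $\bv Z$ in \eqref{e:restriction} for $\X^b$, and multiply by $v^{L^b(X)-L(Z)}$. The terms $R_e(Z')\pi_{Z'}$ with $Z'\succ Z$ contribute only to $v^2\Z[v]$. So the coefficient of $v$ is $m_b$ on the left and $r^b_1$ on the right. Finally, $m_b=r^1_b$ vanishes for $b>L^1(X)$ because $R^1_e(Z)$ is a polynomial in $q$.
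\end{proof}

\section{Proof of the counting formula}\label{s:proof}

The last identity removes a load.

\begin{proposition}\label{p:load}
Let $\X^-$ be obtained from $\X$ by removing a load $(T,c)$, and mark its data by a minus sign. Write $r_T(\X^-,Z)=\sum_{d\ge1}n_{Z,d}\,v^d$. Then
\[
\pi_X=\pi^-_X+\sum_{Z\subseteq X\sm T}\ \sum_{d\ge1}\ \sum_{j=1}^{\min(c,d-1)}n_{Z,d}\;q^{(L^-(X)-L(Z)-d)/2+j}\,\pi_Z .
\]
\end{proposition}
\begin{proof}
If $Z$ meets $T$, then $\beta_Z=(1+q[c]\delta_T)\beta^-_Z$ and $L(Z)=L^-(Z)+c$. If $Z$ misses $T$, then $\X|Z=\X^-|Z$, and $(1+q[c]\delta_T)\beta_Z^-=[c+1]\beta_Z$. It follows that
\[
(1+q[c]\delta_T)\pi^-_X=\pi_X^-+\sum_{Z,d}\ \sum_{j=1}^{c}n_{Z,d}\;q^{(L^-(X)-L(Z)-d)/2+j}\,\pi_Z
\]
is $L(X)$-self-dual for $\X$.

Fix $Z$ and $d$, and let $h=(L^-(X)-L(Z)-d)/2$, so that $L(X)-L(Z)=2h+c+d$. The sum of $q^{h+j}$ over $d\le j\le c$ is $(2h+c+d)$-palindromic. We may therefore drop these terms and still have an $L(X)$-self-dual element. The remaining terms have $j\le\min(c,d-1)<(c+d)/2$, so they are $L(X)$-small. So is $\pi^-_X-\bv X$, because $L(X)-L(Y)\ge L^-(X)-L^-(Y)$ for all $Y$. The uniqueness in Lemma~\ref{l:canonical} completes the proof.
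\end{proof}

\begin{theorem}\label{t:trees}
For every configuration $\X$, the following sums are finite and the equalities hold.
\begin{enumerate}
\item $p(\X,\emptyset)=\sum_{\tau\in\Tr(\X)}q^{\df(\tau)}$.
\item If $e$ is the first letter of its color, then $r_e(\X,Z)$ is the sum of $v^{\mathrm{degree}}$ over the steps from $\X$ at $e$ that end at $Z$.
\item If $T$ is a nonempty union of color classes, then $r_T(\X,Z)$ is the sum of $v^{\mathrm{degree}}$ over the $T$-chains from $\X$ that end at $Z$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use induction on the size, and for each size we prove the three parts in order.

(1) Suppose $\X$ has no loads. The last letter of a word is never covered, so $B(Z,\emptyset)=0$ for $Z\neq\emptyset$. By \eqref{e:triangular}, $p(\X,\emptyset)$ is $1$ if $X=\emptyset$ and $0$ otherwise. If $\X$ has a load, apply Proposition~\ref{p:load} to the last one and take the coefficient of $\bv\emptyset$. By parts (1) and (3) for smaller sizes, $\pi_X^-$ contributes the trees of type (a), and the triple sum contributes those of type (b).

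(2) The size of $\X^b/Y$ is at most that of $\X$. By Proposition~\ref{p:quotient} and part (1), $p(\X^b,Y)$ is the generating function of $\Tr(\X^b/Y)$. So the number $m_b$ in Proposition~\ref{p:deletion} counts the pairs $(Y,\tau)$ with $Y\sm e=Z$ and $2\df(\tau)+1=L(\X^b)-L(Z)$. That proposition now gives the statement.

(3) Let $e$ be the first letter of $T$. Then $\delta_T=\delta_T\delta_e$, so
\[
r_T(\X,Z)=\sum_{Z_1}r_e(\X,Z_1)\,r_T(\X|Z_1,Z).
\]
When $Z_1$ misses $T$, the last factor is to be read as $1$ if $Z=Z_1$ and as $0$ otherwise. Apply part (2) to the first factor and induction to the second.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\section{Structure constants}\label{s:structure}

Chains and steps have their own meaning in the Hecke algebra. For $J\subseteq S$, let $\mathrm{pr}_J$ be the linear map that fixes $T_y$ for $y$ in the parabolic subgroup $W_J$ and kills every other $T_y$. The coefficients in part (1) below are among the hybrid basis coefficients of Grojnowski and Haiman \cite{GH}.

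\begin{theorem}\label{t:structure}
Let $W$ be a right-angled Coxeter group.
\begin{enumerate}
\item Let $\X$ be the plain configuration on a reduced word for $w$, and let $T$ be the set of its letters with color outside $J$. Then
\[
\mathrm{pr}_J(C'_w)=\sum v^{d}\,C'_{w(Z)},
\]
summed over the $T$-chains from $\X$, where $d$ is the degree of the chain and $Z$ is its end.
\item Let $x,y\in W$. Let $\X$ be the plain configuration formed by a reduced word for $x$, then a letter $e$ of a new color joined to all of $S$, then a reduced word for $y$. Then
\[
C'_xC'_y=\sum\chi_{d}\,C'_{w(Z)},
\]
summed over the steps from $\X$ at $e$, where $d$ is the degree of the step and $Z$ is its end.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Lemma~\ref{l:subword} gives $\mathrm{pr}_J\circ\Phi=\Phi\circ\delta_T$. Now combine \eqref{e:restriction}, Proposition~\ref{p:hecke} and Theorem~\ref{t:trees}.

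(2) Let $t$ be the new color, and work in the right-angled group $W*\langle t\rangle$. The product $C'_xC'_y$ is bar-invariant, so it equals $\sum_{z}\sum_{d\ge1}n_{z,d}\,\chi_dC'_z$ for some integers $n_{z,d}$. Since $v\chi_d=v^d+\chi_{d-1}$, with $\chi_0=0$, we have
\[
C'_xC'_tC'_y-\sum_{z,d}n_{z,d}\,\chi_{d-1}C'_z=v\,C'_xT_tC'_y+\sum_{z,d}n_{z,d}\,v^dC'_z .
\]
The left side is bar-invariant. The elements $x'ty'$ with $x',y'\in W$ are distinct and have length $l(x')+1+l(y')$, so the right side satisfies the degree conditions in \eqref{e:kl} for $xty$. Hence both sides equal $C'_{xty}$, and $\mathrm{pr}_S(C'_{xty})=\sum n_{z,d}\,v^dC'_z$. Now apply part (1), noting that an $\{e\}$-chain is a single step.
\end{proof}

\section{Complexity of the coefficients}\label{s:complexity}

A function is in $\SP$ if it counts objects of polynomial size that can be recognized in polynomial time. Membership in $\SP$ distinguishes a counting formula from a procedure that first computes a number by cancellation and then lists that many objects; see \cite{Pa}. In the next theorem the group is part of the input. It is given by its Coxeter graph, and its elements are given by reduced words.

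\begin{theorem}\label{t:complexity}
For right-angled Coxeter groups, the coefficient of $q^k$ in $P_{y,w}$ is a $\SP$-complete function, and deciding whether it is nonzero is $\mathsf{NP}$-complete. The multiplicity of $\chi_dC'_z$ in $C'_xC'_y$ is in $\SP$.
\end{theorem}
\begin{proof}
We first bound the size of a tree. Consider a step $(Y,b,d,\tau)$ from $\X$ at $e$. By \eqref{e:quotient},
\[
\size(\X^b/Y)=\size(\X)-\size(\X|Y)\le\size(\X)-\size(\X|(Y\sm e)).
\]
Summing along a chain, we see that if a vertex has a configuration of size $m$ with at least one load, then the sizes at its children add up to at most $m-1$. It has at most $m$ children, since each step removes a letter. So if the root has size at most $n$, there are at most $n$ vertices with loads and at most $n^2+1$ vertices in all.

By Proposition~\ref{p:deletion} and the proof of Theorem~\ref{t:trees}(2), every step from $\X$ has $b\le L(\X)$. So the length at most doubles from a vertex to its child. In Theorems~\ref{t:main} and~\ref{t:structure} we start from a plain configuration, say of size $n$, and hence all labels have $O(n)$ bits. Minors, quotients and defects can be computed in polynomial time, so the conditions of Definition~\ref{d:trees} can be checked in polynomial time. So can Bruhat order: to test $y\le w(Y)$, read $Y^*$ from right to left, multiply $y$ by the current generator whenever this shortens it, and see whether the identity is reached. This proves membership in $\SP$ and in $\mathsf{NP}$.

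For hardness, let $G$ be a graph on $\{1,\dots,n\}$. Take generators $s_1,\dots,s_n$, joined according to $G$, and commuting generators $t_0,\dots,t_n$, each joined to every $s_i$. Let $\X$ be the plain configuration on
\[
w=s_1\cdots s_n\;t_0\cdots t_n\;s_1\cdots s_n .
\]
There is one possible arc for each vertex of $G$, and any two of these arcs cross. So the arc diagrams are the independent sets of $G$. A nonempty diagram $A$ with outcome $Y$ has $L(X)-L(Y)\ge n+1+|A|>2|A|$. Hence $\pi_X=\beta_X$, and $P_{\mathrm{id},w}$ is the independence polynomial of $G$. Counting independent sets is $\SP$-complete \cite{PB}, and deciding whether there is one of size $k$ is $\mathsf{NP}$-complete \cite{Ka}.
\end{proof}

\section{Toward other Coxeter groups}\label{s:open}

The formula holds in any Coxeter group until a braid relation intervenes.

\begin{corollary}
Let $W$ be any Coxeter group, and call $s$ and $t$ joined when $m(s,t)\ge3$. Suppose that a reduced word $X$ for $w$ has no subword $sts\cdots$ of length $m(s,t)$, consecutive or not, for any joined pair $s,t$. Then the formulas of Theorem~\ref{t:main} hold for $w$.
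\end{corollary}
\begin{proof}
The group enters the proof only through Lemma~\ref{l:subword} and Propositions~\ref{p:masks} and~\ref{p:hecke}. These use the two consequences of Tits' theorem stated in Section~\ref{s:background}, and only for subwords of $X$. Both remain true, because commutations preserve the hypothesis and so no longer braid move ever applies.
\end{proof}

Beyond this point \eqref{e:onestep} fails. In the symmetric group $S_4$, the elements below $[4231]$ with right descent $s_2$ have two maximal members, $[2431]$ and $[4213]$. An extension of our method to this case would need a replacement for the basis $N_z$.

\begin{question}
Are the coefficients of the Kazhdan--Lusztig polynomials of the symmetric groups in $\SP$?
\end{question}

Our trees are not masks, so one part of Deodhar's proposal is left open even for right-angled groups.

\begin{question}
Is there an injection, computable in polynomial time, from the pairs $(Y,\tau)$ in the formula for $P_{y,w}$ to the masks for $y$ that preserves the defect? If so, does its image index a basis in the sense of \cite{LW}?
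\end{question}

\end{document}
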